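\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qst}[thm]{Question}
\newtheorem{pg}[thm]{}

\newcommand{\X}{\mathbb{X}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\Add}{\mathsf{Add}\,}
\newcommand{\Mod}{\mathsf{Mod}\,}
\newcommand{\Proj}{\mathsf{Proj}\,}
\newcommand{\Flat}{\mathsf{Flat}\,}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}

\title{A criterion for compactly generated homotopy categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16D90, 16E05, 18G80, 13D09}
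\keywords{Compact object, homotopy category, coproduct preserving functor, tree module, perfect ring}

\begin{document}

\begin{abstract}
For an arbitrary class $\X$ of modules closed under coproducts and summands, we describe the compact objects of $\sK(\X)$ and give necessary and sufficient conditions for compact generation. The direct sums of countably generated modules give a compactly generated category over every ring, while the $\aleph_1$-presented modules do so only over pure semisimple rings. For commutative $R$, the category $\sK(\Flat R)$ is compactly generated exactly when $R$ is artinian.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Let $R$ be a ring and $\X=\Add\X$ a class of left $R$-modules. Extending results of J{\o}rgensen \cite{Jo} and Krause \cite{Kr2}, Holm and J{\o}rgensen \cite[thm.\,3.1]{HJ} considered two conditions:
\begin{itemize}
\item[(a)] Every finitely presented module has a right $\X$-resolution.
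\item[(b)] Every pure exact complex with terms in $\X$ is split exact.
\end{itemize}
Assuming (a), they proved that the resolutions are compact in the homotopy category $\sK(\X)$, and that their shifts generate precisely when (b) holds. This leaves open whether $\sK(\X)$ is compactly generated when either condition fails. They ended by asking about $\X=\Flat R$.

\medskip\noindent
Much has been learned since. Neeman \cite{Ne2} described the compact objects of $\sK(\Proj R)$, and showed that they generate if $R$ is right coherent but not in general. Condition (b) is now known for pure projective and for pure injective modules \cite{Ne2,St2}, and for FP-projective FP-injective modules \cite{Da}. Positselski and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{PS} proved compact generation for projective contramodules over a topologically coherent ring with a countable base. This applies to $\X=\Add M$ when $M$ is countably generated and its endomorphism ring is topologically coherent.

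\medskip\noindent
In the other direction, \v{S}\v{t}ov\'{\i}\v{c}ek \cite{St1} proved that compact generation forces $\X=\Add M$ for a single module $M$. For $\X=\Mod R$ it follows that $R$ is left pure semisimple, and for $\X=\Flat R$ that $R$ is left perfect.

\medskip\noindent
Here we remove all assumptions on $\X$. The functors $\Hom_R(N,-)$ with $N$ finitely presented are replaced by all coproduct preserving functors on $\X$, and right resolutions by complexes which are resolutions in high degrees. Conditions (a) and (b) then have weaker forms which, together with $\X=\Add M$, are necessary and sufficient. This is our main result, Theorem \ref{thm:main}. We use it to prove the following.
\begin{itemize}
\item If $\X$ consists of direct sums of countably generated modules, then no splitting hypothesis is needed, and the criterion can be stated in terms of finite sets of elements (Theorem \ref{thm:countable}). In particular, the class of \emph{all} such direct sums gives a compactly generated category over \emph{every} ring.
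\item This is sharp. If $\X$ contains the $\aleph_1$-presented modules, then $\sK(\X)$ is compactly generated only for left pure semisimple $R$, even if $\X=\Add M$ (Corollary \ref{cor:aleph}).
\item For commutative $R$, the question of Holm and J{\o}rgensen has a complete answer: $\sK(\Flat R)$ is compactly generated if and only if $R$ is artinian (Theorem \ref{thm:flat}).
\end{itemize}

\noindent
Section \ref{sec:main} proves the criterion. Sections \ref{sec:split} and \ref{sec:res} study its two conditions, and Section \ref{sec:flat} treats flat modules. Section \ref{sec:summary} lists the resulting classes and says what remains open.

\section{Preliminaries}

\noindent
The following conventions and definitions are in force in all later sections.

\begin{pg}\textbf{Setup.}\label{setup}
Modules are left $R$-modules, and $\X$ is a class of modules closed under isomorphisms, coproducts and summands. An \emph{$\X$-complex} is a cochain complex with terms in $\X$. It is \emph{split exact} if it is contractible. A \emph{functor} is an additive covariant functor from $\X$ to abelian groups. A module is \emph{$\kappa$-generated} if it has at most $\kappa$ generators, and \emph{$\kappa$-presented} if it has a presentation with at most $\kappa$ generators and relations.

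A \emph{right $\X$-resolution} of a module $N$ is an $\X$-complex $X(N)$ in degrees $\geqslant0$ with a chain map $N\to X(N)$ such that $\Hom_R(X(N),X)\to\Hom_R(N,X)$ is a quasi-isomorphism for all $X\in\X$. Any chain map from $N$ to an $\X$-complex in degrees $\geqslant0$ extends to $X(N)$, one degree at a time.
\end{pg}

\begin{pg}\textbf{Discrete functors.}\label{discrete}
We call a functor $F$ \emph{discrete} if it preserves coproducts. Equivalently, each element of $F(\coprod X_i)$ is fixed by the projection onto some finite subsum. Hence subfunctors and quotients of discrete functors are discrete.

Examples are $N\otimes_R-$ for any right module $N$, and $\Hom_R(N,-)$ for finitely generated $N$. For a module $A$ and a finite set $S\subseteq A$, the functor
\[
F_{A,S}(X)=\{(f(x))_{x\in S}\mid f\in\Hom_R(A,X)\}\subseteq X^S
\]
is also discrete.

An $\X$-complex $Y$ is \emph{discretely exact} if $F(Y)$ is exact for every discrete $F$. Such a complex is pure exact.
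\end{pg}

\begin{dfn}
An $\X$-complex $C$ is a \emph{generalized resolution} if $C^i=0$ for $i\ll0$, and the functors $\Ho^q\Hom_R(C,-)$ on $\X$ are discrete and vanish for all but finitely many $q$.
\end{dfn}

\begin{dfn}
A discrete functor $F$ is \emph{resolvable} if the following holds. For every $\X$-complex $Y=0\to Y^0\to Y^1\to\cdots$ and every cycle $z\in F(Y^0)$, there are a generalized resolution $C$, a chain map $g\colon C\to Y$ and a cycle $z'\in F(C^0)$ with $F(g^0)z'=z$.
\end{dfn}

\begin{exa}\label{exa:HJ}
If a finitely generated module $N$ has a right $\X$-resolution, then $X(N)$ is a generalized resolution. By \ref{setup}, the functor $\Hom_R(N,-)$ is resolvable, and $C=X(N)$ serves for all $Y$ and $z$.
\end{exa}

\begin{pg}\textbf{Three standard facts.}\label{facts}
\begin{enumerate}
\item Let $\kappa$ be infinite. A summand of a direct sum of $\kappa$-generated modules is again such a direct sum \cite[thm.\,26.1]{AF}.
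\item Let $\mathsf T$ be compactly generated, and let $H$ be a homological functor from $\mathsf T$ to abelian groups which preserves coproducts. Then every element of $H(Y)$ comes from $H(C)$ along a morphism $C\to Y$ with $C$ compact \cite[sec.\,2]{Kr1}. Indeed, $\operatorname{colim}_{C\to Y}H(C)$ is the tensor product of $\Hom(-,Y)|_{\mathsf T^c}$ with the flat functor $H|_{\mathsf T^c}$. So it is homological and preserves coproducts in $Y$. It agrees with $H$ on compact objects, hence everywhere.
\item Consider a continuous well-ordered inverse system of complexes of abelian groups, starting with $0$, whose transition maps are surjective with acyclic kernels. Its limit is acyclic, since a cycle can be written as a boundary one stage at a time.
\end{enumerate}
\end{pg}

\section{A criterion for compact generation}\label{sec:main}

\noindent
We first state the main theorem and compare it with \cite{HJ}. The proof comes after two lemmas and a proposition.

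\begin{thm}\label{thm:main}
Let $\X=\Add\X$ be any class of modules. Up to isomorphism, the compact objects of $\sK(\X)$ are exactly the generalized resolutions. Moreover, the following are equivalent.
\begin{enumerate}
\item[(i)] $\sK(\X)$ is compactly generated.
\item[(ii)] $\X=\Add M$ for some module $M$, and
\begin{itemize}
\item[(A)] every discrete functor is resolvable;
\item[(B)] every discretely exact $\X$-complex is split exact.
\end{itemize}
\item[(iii)] $\X=\Add M$ for some module $M$, and there is a class $\mathcal S$ of resolvable discrete functors such that an $\X$-complex $Y$ is split exact whenever $F(Y)$ is exact for all $F\in\mathcal S$.
\end{enumerate}
\end{thm}

\begin{pg}\textbf{How to read Theorem \ref{thm:main}.}\label{howto}
By Example \ref{exa:HJ}, the situation of \cite{HJ} corresponds to taking for $\mathcal S$ the functors $\Hom_R(N,-)$ with $N$ finitely presented. If (b) holds and $\X=\Add M$, then resolvability of these functors is exactly what is needed of (a).

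Neither (A) nor (B) can be omitted from (ii). Example \ref{exa:Z} satisfies everything except (B). If $R$ is commutative and perfect but not artinian, then $\Proj R$ satisfies everything except (A), by \ref{prp:split} and \ref{thm:flat}.
\end{pg}

\begin{lem}\label{lem:ss}
Let $C$ be a generalized resolution and put $F^q=\Ho^q\Hom_R(C,-)$. There is a convergent spectral sequence with finitely many non-zero rows, natural in the $\X$-complex $Y$,
\[
E_2^{pq}=\Ho^p(F^q(Y))\ \Longrightarrow\ \Ho^{p+q}\Hom_R(C,Y).
\]
\end{lem}

\begin{proof}
Let $G$ be a complex of functors with $G^q=0$ for $q\gg0$. Write $G(Y)$ for the product totalization of the double complex $G^q(Y^p)$. This construction is exact in $G$. If $G$ is exact, then $G(Y)$ is acyclic: one constructs a preimage of a cycle component by component, starting from the largest $q$.

Take $G=\Hom_R(C,-)$, so that $G(Y)=\Hom_R(C,Y)$. The canonical truncations $\tau^{\leqslant q}G$ are exact for $q\ll0$ and equal to $G$ for $q\gg0$. Their successive quotients are quasi-isomorphic to $\Sigma^{-q}F^q$. Modulo an acyclic subcomplex, they therefore give a finite filtration of $\Hom_R(C,Y)$, which yields the spectral sequence.
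\end{proof}

\noindent
The truncation argument in the next proof follows Neeman's treatment of projective modules \cite[sec.\,7]{Ne2}.

\begin{prp}\label{prp:compact}
An object of $\sK(\X)$ is compact if and only if it is isomorphic to a generalized resolution.
\end{prp}

\begin{proof}
For a generalized resolution, the $E_2$-term in Lemma \ref{lem:ss} preserves coproducts in $Y$. Hence so does the abutment.

Conversely, let $C$ be compact. The functors $\Ho^q\Hom_R(C,-)=\Hom_{\sK(\X)}(C,\Sigma^q-)$ on $\X$ are discrete. Non-zero morphisms $C\to\Sigma^qX_q$ for infinitely many $q$ would give a morphism to $\prod\Sigma^qX_q=\coprod\Sigma^qX_q$ with infinitely many non-zero components. So almost all these functors vanish.

Let $C^{\leqslant j}$ be the quotient of $C$ obtained by deleting the terms of degree $>j$. The projections define a chain map $C\to\coprod_{j\leqslant0}C^{\leqslant j}$, since the sum is finite in each degree. By compactness, some projection $C\to C^{\leqslant j}$ is null-homotopic. Thus there are maps $s^i\colon C^i\to C^{i-1}$ for $i\leqslant j+1$ with $1=\partial s+s\partial$ in degrees $\leqslant j$. The map $e=\partial^js^{j+1}$ satisfies $e\partial^j=\partial^j$, so it is an idempotent with image $\operatorname{Im}\partial^j$. Hence $C$ is the direct sum of
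\[
\cdots\to C^{j}\to\operatorname{Im}e\to0\qquad\text{and}\qquad 0\to\operatorname{Ker}e\to C^{j+2}\to\cdots.
\]
The first complex is contracted by $s$, and the second is a generalized resolution.
\end{proof}

\begin{lem}\label{lem:size}
Suppose that every module in $\X$ is a direct sum of $\kappa$-generated modules, where $\kappa$ is infinite. Then every compact object of $\sK(\X)$ is isomorphic to a generalized resolution with $\kappa$-generated terms.
\end{lem}

\begin{proof}
Let $C$ be a generalized resolution, and decompose each term into $\kappa$-generated summands. Consider the subcomplexes $D$ which in each degree are the sum of at most $\kappa$ of these summands. They form a directed system with union $C$, and $\varinjlim F(D)=F(C)$ for every discrete $F$. Lemma \ref{lem:ss} gives
\[
\varinjlim\Hom_{\sK(\X)}(C,D)=\Hom_{\sK(\X)}(C,C).
\]
So $C$ is a retract of some $D$ in $\sK(\X)$. It is therefore isomorphic to the mapping telescope of $D\to D\to\cdots$, formed with the corresponding idempotent \cite[prop.\,1.6.8]{Ne1}. This telescope vanishes in low degrees and has $\kappa$-generated terms.
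\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is Proposition \ref{prp:compact}.

(i)$\Rightarrow$(ii). By \cite[thm.\,2.5]{St1}, if $\sK(\X)$ is generated by a set as a localizing subcategory, then $\X=\Add M$ for some $M$. For discrete $F$, the functor $Y\mapsto\Ho^0F(Y)$ is homological and preserves coproducts. So (A) follows from \ref{facts}(2) and Proposition \ref{prp:compact}. If $Y$ is discretely exact, then Lemma \ref{lem:ss} shows that every morphism from a compact object to $Y$ is zero. Hence $Y\cong0$, which is (B).

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). By \ref{facts}(1) and Lemma \ref{lem:size}, the compact objects form a set up to isomorphism. Suppose that every morphism from a compact object to $Y$ is zero. Let $F\in\mathcal S$ and let $z\in F(Y^0)$ be a cycle. Resolvability, applied to the subcomplex $0\to Y^0\to Y^1\to\cdots$, shows that $z$ is the image of a cycle under a chain map $C\to Y$ with $C$ compact. This map is null-homotopic, so $z$ is a boundary. The same applies to every shift of $Y$. Hence $F(Y)$ is exact for all $F\in\mathcal S$, and $Y\cong0$.
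\end{proof}

\section{When does a discretely exact complex split?}\label{sec:split}

\noindent
Condition (B) is automatic for direct sums of countably generated modules, and it can fail as soon as $\aleph_1$ generators are allowed. We state these results first and prove them afterwards.

Call a complex $Y$ \emph{locally split} if, for each $n$ and each finite set $S$ of cycles in $Y^n$, there is a homomorphism $t\colon Y^n\to Y^{n-1}$ with $\partial t(x)=x$ for all $x\in S$. Applying the functors $F_{Y^n,S}$ shows that discretely exact complexes are locally split.

The next result is a form of a periodicity theorem of Bazzoni, Cort\'es-Izurdiaga and Estrada \cite{BCE}. We include a short proof.

\begin{prp}\label{prp:split}
A locally split complex whose terms are direct sums of countably generated modules is split exact. In particular, {\upshape(B)} holds if $\X$ consists of such modules.
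\end{prp}

\begin{thm}\label{thm:tree}
Let $B_0\to B_1\to\cdots$ be a sequence of finitely presented modules whose colimit $B$ is not pure projective. There is an $\aleph_1$-presented module $L$ such that {\upshape(B)} fails for every class $\X$ containing $L$ and all $B_n$. For no such class is $\sK(\X)$ compactly generated. The module $L$ has a submodule $D$, which is a direct sum of copies of the $B_n$, such that $L/D$ is a direct sum of copies of $B$.
\end{thm}

\begin{cor}\label{cor:aleph}
\leavevmode
\begin{enumerate}
\item Suppose that $\X$ contains all $\aleph_1$-presented modules. Then $\sK(\X)$ is compactly generated if and only if $R$ is left pure semisimple.
\item Suppose that $\X$ contains all $\aleph_1$-presented flat modules. If $\sK(\X)$ is compactly generated, then $R$ is left perfect.
\end{enumerate}
\end{cor}

\noindent
The cases $\X=\Mod R$ and $\X=\Flat R$ of the corollary are in \cite{St1}. The obstruction used there is that $\X$ is not of the form $\Add M$. It is not available for the class of direct sums of $\aleph_1$-presented modules.

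\begin{proof}[Proof of Proposition \ref{prp:split}]
Let $Y$ be the complex. First let $Q$ be any complex of countably generated modules. Write it as the union of a chain of subcomplexes $Q_n$, each generated by finitely many homogeneous elements. Let $G_n$ be the image of the restriction map $\Hom_R(Q,Y)\to\Hom_R(Q_n,Y)$. It has a finite filtration whose quotients are, up to shift, the complexes
\[
\operatorname{Im}\big(\Hom_R(Q^i,Y)\to\Hom_R(Q_n^i,Y)\big).
\]
These are acyclic. Indeed, if $u\colon Q^i\to Y^j$ maps the finitely generated module $Q^i_n$ into the cycles, then $u=\partial tu$ on $Q_n^i$ for some $t$. So the $G_n$ form a tower of acyclic complexes with surjective transition maps. Its limit is $\Hom_R(Q,Y)$, which is acyclic by \ref{facts}(3).

Now decompose the terms of $Y$ into countably generated summands. Adding countably many summands at a time and closing under the differential, we write $Y$ as the union of a continuous well-ordered chain of subcomplexes $Y_\alpha$. The inclusions split in each degree, and $Y_{\alpha+1}/Y_\alpha$ has countably generated terms. By \ref{facts}(3), applied to the complexes $\Hom_R(Y_\alpha,Y)$, the complex $\Hom_R(Y,Y)$ is acyclic. Thus $1_Y$ is null-homotopic.
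\end{proof}

\noindent
For Theorem \ref{thm:tree} we use the tree modules of Sl\'avik and Trlifaj \cite{ST}, on the binary tree. Our task is to compute the discrete functors on them.

\begin{pg}\textbf{Tree modules.}\label{tree}
Let $T$ be the tree of finite sequences of zeros and ones, and write $|t|$ for the length of $t\in T$. A \emph{branch} is an infinite path from the root, regarded as a set of nodes. Put
\[
D=\coprod_{t\in T}B_{|t|}\ \subseteq\ \Pi=\prod_{t\in T}B_{|t|},
\]
and write $u_n\colon B_n\to B_{n+1}$ for the given maps. For a branch $\nu$, let $L_\nu\subseteq\Pi$ consist of the elements supported on $\nu$ whose coordinates $x_n\in B_n$ satisfy $x_{n+1}=u_nx_n$ for almost all $n$. The map $x\mapsto(x_0,x_1-u_0x_0,x_2-u_1x_1,\dots)$ is an isomorphism $L_\nu\cong\coprod_nB_n$. With $D_\nu=D\cap L_\nu$ we have $L_\nu/D_\nu\cong B$.

For a set $E$ of branches, put $L(E)=D+\sum_{\nu\in E}L_\nu$. Distinct branches have finite intersection. Hence $L(E)/D\cong B^{(E)}$, and there is an exact sequence
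\[
Y(E)=\quad 0\longrightarrow\coprod_{\nu\in E}D_\nu\longrightarrow D\oplus\coprod_{\nu\in E}L_\nu\longrightarrow L(E)\longrightarrow0,
\]
whose first map is $(x_\nu)\mapsto(-\sum x_\nu,(x_\nu))$.

If $E$ is finite, then $Y(E)$ splits. To see this, choose $n$ such that the branches in $E$ are disjoint in lengths $\geqslant n$. One recovers the coordinates of $x_\nu$ in lengths $<n$ from the summand $L_\nu$, and the remaining ones from the summand $D$. This defines a retraction.

For $V\subseteq T$, let $e_V$ be the projection of $\Pi$ onto the coordinates in $V$. It preserves $L(E)$ if each branch meets $V$ in a finite or cofinite part of that branch. This holds for the set $V_t$ of nodes extending $t$, including $t$ itself. It also holds for a finite union $W$ of branches. In the latter case $e_WL(E)\subseteq L(E_W)$, where $E_W$ is the finite set of branches in $E$ which lie in $W$.
\end{pg}

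\begin{lem}\label{lem:support}
Suppose that $L(E)\in\X$. For every discrete $F$ and every $z\in F(L(E))$, there is a finite union of branches $W$ with $F(e_W)z=z$. The same then holds for any larger finite union of branches.
\end{lem}

\begin{proof}
Let $Z=\{t\in T\mid F(e_{V_t})z\neq0\}$. This set is closed under initial segments. For an antichain $I\subseteq T$, the maps $e_{V_t}$ with $t\in I$ are the components of a homomorphism
\[
\rho_I\colon L(E)\longrightarrow L(E)^{(I)},
\]
because a branch contains at most one node of $I$. As $F$ is discrete, $Z\cap I$ is finite.

We claim that $Z$ is covered by finitely many branches. Otherwise, choosing one node at a time, we find a branch $\nu$ such that $Z\cap V_t$ has no such cover for any $t\in\nu$. Then $Z$ contains infinitely many nodes outside $\nu$ whose immediate predecessor is in $\nu$. These form an antichain, a contradiction.

Let $W\supseteq Z$ be a non-empty finite union of branches, and let $I$ be the set of minimal nodes outside $W$. The complement of $W$ is the disjoint union of the $V_t$ with $t\in I$, so $1-e_W$ is $\rho_I$ followed by summation. All components of $F(\rho_I)z$ vanish. As $F$ is discrete, $F(\rho_I)z=0$, and so $F(e_W)z=z$. The last assertion follows from $e_{W'}e_W=e_W$ for $W'\supseteq W$.
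\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Fix a set $E$ of $\aleph_1$ branches and put $L=L(E)$. The sequence $Y(E)$ shows that $L$ is $\aleph_1$-presented. Let $\X$ contain $L$ and the $B_n$. Then $Y(E)$ is an $\X$-complex, and so is $Y(E_0)$ for finite $E_0\subseteq E$.

Let $F$ be discrete. We claim that
\[
\varinjlim_{E_0\text{ finite}}F(L(E_0))\longrightarrow F(L)
\]
is bijective. It is surjective by Lemma \ref{lem:support}, since $e_W$ factors through $L(E_W)$. Suppose that $y\in F(L(E_0))$ maps to zero in $F(L)$. By the same lemma, choose $W$ containing the branches in $E_0$ with $F(e_W)y=y$. The composites
\[
L(E_0)\subseteq L\xrightarrow{\ e_W\ }L(E_W)\qquad\text{and}\qquad L(E_0)\xrightarrow{\ e_W\ }L(E_0)\subseteq L(E_W)
\]
agree. Hence $y$ maps to zero in $F(L(E_W))$, proving the claim.

The corresponding statement for the other two terms of $Y(E)$ holds because $F$ is discrete. So $F(Y(E))=\varinjlim F(Y(E_0))$ is exact, and $Y(E)$ is discretely exact.

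If $Y(E)$ splits, then $L$ is pure projective, hence a direct sum of countably generated modules. Write $L=L'\oplus L''$ with $L'$ countably generated and $D\subseteq L'$. Then $L'/D\subseteq B^{(E_1)}$ for a countable set $E_1\subseteq E$. Therefore $B$ is a summand of $L''\cong B^{(E)}/(L'/D)$, so $B$ is pure projective, a contradiction. Thus (B) fails, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:aleph}]
(1) If $R$ is left pure semisimple, then $\X=\Mod R$, and $\sK(\X)$ is compactly generated by \cite{HJ}. Otherwise there is a strictly descending chain of pp formulas for left modules \cite[sec.\,4.5]{Pr}. Free realizations of these formulas form a sequence $B_0\to B_1\to\cdots$ of finitely presented modules. Its colimit contains an element whose pp type is not finitely generated, so it is not pure projective. Apply Theorem \ref{thm:tree}.

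(2) If $R$ is not left perfect, then some sequence $R\to R\to\cdots$ has a non-projective colimit $B$; see \cite[\S28]{AF}. Being flat, $B$ is not pure projective. The module $L$ of Theorem \ref{thm:tree} is an extension of flat modules, hence flat.
\end{proof}

\begin{exa}\label{exa:Z}
Let $R=B_n=\mathbb Z$, let $u_n$ be multiplication by $2$, and put $\X=\Add(\mathbb Z\oplus L)$. Then (B) fails. Condition (a) holds, since a finitely generated group is resolved by its largest torsion-free quotient. We check that (A) holds too.

The groups $e_WL$ are free summands of $L$, and every finite subset of $L$ lies in one of them. It follows that the pure closure of a finite subset of a group in $\X$ is a finitely generated free summand. Also, by Lemma \ref{lem:support}, any $z\in F(Y^0)$ with $F$ discrete and $Y^0\in\X$ has the form $F(\iota)z'$, where $\iota\colon A\to Y^0$ and $A$ is finitely generated and free.

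Suppose that $z$ is a cycle for an $\X$-complex $Y$, and let $A'$ be the pure closure of $\partial\iota(A)$ in $Y^1$. Then $\partial A'=0$, as $Y^2$ is torsion-free. So the generalized resolution $A\to A'$ maps to $Y$. Finally $z'$ is a cycle, because $F(A')\to F(Y^1)$ is split injective.
\end{exa}

\section{Existence of generalized resolutions}\label{sec:res}

\noindent
Throughout this section, every module in $\X$ is a direct sum of countably generated modules. The criterion then reduces to a single condition about elements. Again the statements precede the proofs.

\begin{thm}\label{thm:countable}
The category $\sK(\X)$ is compactly generated if and only if the following holds.

Let $Y=0\to Y^0\to Y^1\to\cdots$ be an $\X$-complex with countably generated terms, and let $S\subseteq Y^0$ be a finite set of cycles. Then there are a generalized resolution $C$, a chain map $g\colon C\to Y$ and a homomorphism $s\colon Y^0\to C^0$ such that
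\[
\partial s(x)=0\quad\text{and}\quad gs(x)=x\qquad\text{for all }x\in S.
\]
When this holds, $C$ can be chosen with countably generated terms.
\end{thm}

\begin{lem}\label{lem:elements}
Let $C$ be an $\X$-complex with countably generated terms and $C^i=0$ for $i\ll0$. Then $C$ is a generalized resolution if and only if there are finite sets $S_i\subseteq C^i$, empty for $i\gg0$, with this property: every map from $C^i$ to a module in $\X$ which kills both $\partial C^{i-1}$ and $S_i$ factors through $\partial\colon C^i\to C^{i+1}$.
\end{lem}

\noindent
The following consequence has the shape of \cite[thm.\,3.1]{HJ}, but needs no splitting hypothesis. When $\X=\Add M$ for one countably generated module $M$, it overlaps with \cite{PS}.

\begin{cor}\label{cor:res}
Assume that $A/N$ has a right $\X$-resolution $X^0\to X^1\to\cdots$ whenever $A\in\X$ is countably generated and $N\subseteq A$ is finitely generated. Then the shifts of the complexes
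\[
C(A,N)=\quad0\to A\to X^0\to X^1\to\cdots,
\]
with $A$ in degree $0$, form a set of compact generators of $\sK(\X)$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:countable}]
If $\sK(\X)$ is compactly generated, then $F_{Y^0,S}$ is resolvable by Theorem \ref{thm:main}. Applying this to the cycle $(x)_{x\in S}$ gives $C$, $g$ and $s$. By Lemma \ref{lem:size}, we can take $C$ with countably generated terms.

Conversely, assume the condition. The pairs $(Y,S)$ form a set up to isomorphism; choose one $C$ for each. Let $U$ be an $\X$-complex which receives no non-zero morphism from a shift of a chosen $C$. We show that $U$ is locally split. After shifting, it suffices to treat a finite set $S$ of cycles in $U^0$.

There is a subcomplex $Y\subseteq U$ in degrees $\geqslant0$, whose terms are countably generated summands of those of $U$, with $S\subseteq Y^0$. Let $\pi\colon U^0\to Y^0$ be a retraction, and take $C,g,s$ for $(Y,S)$. As a map to $U$, we have $g=\partial h+h\partial$ for some $h$. For $x\in S$ this gives
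\[
x=gs(x)=\partial(hs\pi)(x).
\]
So $U$ is locally split, and $U\cong0$ by Proposition \ref{prp:split}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:elements}]
Put $F=\Ho^{-i}\Hom_R(C,-)$. It vanishes exactly when $S_i=\varnothing$ has the stated property. If some finite $S_i$ has the property, then $F$ is a quotient of a subfunctor of $X\mapsto X^{S_i}$, so it is discrete.

Suppose that no finite set has the property, and let $x_1,x_2,\dots$ generate $C^i$. For each $n$ there is a cocycle $f_n\colon C^i\to X_n$ which kills $x_1,\dots,x_n$ and has non-zero class in $F(X_n)$. Together these define a cocycle $C^i\to\coprod X_n$ whose class has infinitely many non-zero components. So $F$ is not discrete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:res}]
The only cohomology functor of $\Hom_R(C(A,N),-)$ is $\Hom_R(A,-)/\Hom_R(A/N,-)$. It embeds in $\Hom_R(N,-)$, so $C(A,N)$ is a generalized resolution.

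Given $(Y,S)$ as in Theorem \ref{thm:countable}, let $A=Y^0$ and let $N$ be generated by $S$. The map $A/N\to Y^1$ induced by $\partial$ extends to a chain map from the resolution of $A/N$ to $Y^1\to Y^2\to\cdots$. This gives $g\colon C(A,N)\to Y$ with $g^0=1$, and we take $s=1$. The proof of Theorem \ref{thm:countable} shows that these complexes generate.
\end{proof}

\section{Flat modules over commutative rings}\label{sec:flat}

\noindent
In this section we use the necessity of (A) to answer the closing question of \cite{HJ} for commutative rings.

\begin{thm}\label{thm:flat}
Let $R$ be commutative. Then $\sK(\Flat R)$ is compactly generated if and only if $R$ is artinian.
\end{thm}

\noindent
In particular, over commutative perfect rings, Neeman's coherence hypothesis is necessary for compact generation of $\sK(\Proj R)$. The proof is at the end of the section. Its idea is that infinitely many relations in a local ring, combined with (A), produce an infinite sequence in the maximal ideal whose partial products are all non-zero.

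\begin{pg}\textbf{Factorizations.}\label{fact}
Until Lemma \ref{lem:key} is proved, $(R,\m,k)$ is a commutative local ring such that $\sK(\Proj R)$ is compactly generated. We now use lower indices. Let $\mathcal P$ consist of the complexes $P$ of finitely generated free modules with $P_i=0$ for $i\ll0$. Let $\mathcal D\subseteq\mathcal P$ consist of those with bounded homology. Morphisms are taken in the derived category. Those starting in $\mathcal P$ are homotopy classes of chain maps.

By \cite[prop.\,7.12]{Ne2}, the compact objects of $\sK(\Proj R)$ are, up to isomorphism, the complexes $D^*=\Hom_R(D,R)$ with $D\in\mathcal D$. A morphism $P\to k$ is a class in $\Ho^0(k\otimes_RP^*)$. Since $k\otimes_R-$ is resolvable, this class comes from some $D^*\to P^*$. Dualizing and shifting gives:
\begin{enumerate}
\item Every morphism $P\to\Sigma^nk$ with $P\in\mathcal P$ factors through an object of $\mathcal D$.
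\end{enumerate}
Applying this to a mapping cone gives:
\begin{enumerate}
\item[(2)] Let $b\colon P\to P'$ be a morphism in $\mathcal P$, and let $\psi\colon P'\to\Sigma^nk$ satisfy $\psi b=0$. Then $\psi$ factors through a morphism $p\colon P'\to D$ with $D\in\mathcal D$ and $pb=0$.
\end{enumerate}
\end{pg}

\begin{pg}\textbf{Cohomology operators.}\label{operators}
Map the polynomial ring over $\mathbb Z$ with one variable for each element of $R$ onto $R$, and localize it at the preimage of $\m$. This gives $R=\Lambda/I$, where $(\Lambda,\n)$ is a directed union of noetherian regular local rings along local inclusions.

We recall Eisenbud's construction \cite{Ei}. Fix a $\Lambda$-linear map $\lambda\colon I\to k$. For $P\in\mathcal P$, lift the differential to matrices $\tilde\partial$ over $\Lambda$. The entries of $\tilde\partial^2$ lie in $I$. Applying $\lambda$ to them gives a chain endomorphism $\chi_P$ of $P\otimes_Rk$ of degree $-2$.

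If $\tilde a$ lifts a chain map $P\to P'$, then $h=\tilde\partial\tilde a-\tilde a\tilde\partial$ has entries in $I$, and
\[
\tilde\partial^2\tilde a-\tilde a\tilde\partial^2=\tilde\partial h+h\tilde\partial.
\]
So precomposition with $\chi_P$ defines a map $\chi\colon\Hom(P,\Sigma^nk)\to\Hom(P,\Sigma^{n+2}k)$ which is independent of the lifting and natural in $P$. For the tensor product of two liftings we have
\[
\chi_{P\otimes P'}=\chi_P\otimes1+1\otimes\chi_{P'}.
\]
\end{pg}

\begin{lem}\label{lem:relations}
If every element of $\m$ is nilpotent and $\m/\m^2$ has infinite dimension, then $(I\cap\n^2)/\n I$ has infinite dimension.
\end{lem}

\begin{proof}
Suppose that $w_1,\dots,w_r$ span this space. Choose $\mathcal Y\subseteq I$ mapping to a basis of $(I+\n^2)/\n^2$. Then $I=(\mathcal Y)+(w)+\n I$, so $I\subseteq(\mathcal Y)+(w)+\n^n$ for every $n$.

Choose $x_0,\dots,x_r\in\n$ with linearly independent images in $\m/\m^2$, and $c\geqslant1$ with all $x_j^c\in I$. Put $n=c(r+1)+1$. The relations $x_j^c\in(\mathcal Y)+(w)+\n^n$ already hold in one of the regular local subrings $(\Lambda_0,\n_0)$, with finitely many elements $y_1,\dots,y_s$ of $\mathcal Y$.

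The $y_i$ and $x_j$ are linearly independent in $\n/\n^2$, hence in $\n_0/\n_0^2$. Extend them to a regular system of parameters of $\Lambda_0$, and factor out all parameters except the $x_j$. We get a regular local ring of dimension $r+1$ with maximal ideal $\n_1=(x_0,\dots,x_r)$. In this ring the ideal $\mathfrak a=(x_0^c,\dots,x_r^c)$ satisfies
\[
\mathfrak a\subseteq(w)+\n_1^n\subseteq(w)+\n_1\mathfrak a.
\]
By Nakayama's lemma $\mathfrak a\subseteq(w_1,\dots,w_r)\subseteq\n_1$. This contradicts Krull's height theorem.
\end{proof}

\begin{lem}\label{lem:key}
Keep the assumptions of Lemma \ref{lem:relations}, and let $\varphi\colon C\to k$ be a morphism with $C\in\mathcal D$. There are a finitely generated ideal $J\subseteq\m$ and a factorization
\[
C\xrightarrow{\ \gamma\ }C'\xrightarrow{\ \varphi'\ }k
\]
of $\varphi$ with $C'\in\mathcal D$, such that $\gamma f=0$ for every $R/J$-module $N$ and every morphism $f\colon N\to C$.
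\end{lem}

\begin{proof}
Lift the differential of $C$. The component of $\tilde\partial^2$ from degree $2$ to degree $0$ has finitely many entries. By Lemma \ref{lem:relations}, there are $w\in I\cap\n^2$ and $\lambda\colon I\to k$ such that $\lambda$ kills these entries and $\lambda(w)=1$. Thus $\varphi\chi_C=0$ on the level of complexes.

Write $w=\sum_{j=1}^ra_jx_j$ with $a_j,x_j\in\n$, and let $J\subseteq\m$ be generated by the images of the $a_j$ and $x_j$. We use Tate's construction \cite{Ta}. Let $(K,\delta)$ be the Koszul complex over $\Lambda$ with $\delta e_j=x_j$, and let $\sigma$ be multiplication by $\sum a_je_j$. Then $\delta^2=\sigma^2=0$ and $\delta\sigma+\sigma\delta=w$. On $\coprod_{i\geqslant0}KT_i$, with $T_i$ of degree $2i$, define
\[
\theta(yT_i)=yT_{i-1}\quad(T_{-1}=0),\qquad\tilde\partial=\delta+\sigma\theta.
\]
Then $\tilde\partial^2=w\theta$. Reducing modulo $I$ gives $Q\in\mathcal P$, whose differential has entries in $J$, and a chain map $\theta\colon Q\to\Sigma^2Q$ which induces $\chi_Q$. Let $\eta\colon R\to Q$ and $\varepsilon\colon Q\to k$ be given by $Q_0=RT_0$. As $\varphi\chi_C=0$, the formula for tensor products in \ref{operators} yields
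\[
\chi^i(\varphi\otimes\varepsilon)=\varphi\otimes\varepsilon\theta^i\qquad\text{for all }i\geqslant0.\tag{$*$}
\]

By \ref{fact}(1), factor $\varphi\otimes\varepsilon$ as $C\otimes Q\xrightarrow{a}D\xrightarrow{\psi}k$ with $D\in\mathcal D$. Fix $i$ such that $\Ho_j(D)=0$ for $j\geqslant2i$, and put
\[
a'=(\Sigma^{2i}a)(1\otimes\theta^i)\colon C\otimes Q\longrightarrow\Sigma^{2i}D.
\]
By $(*)$ and naturality of $\chi$, we have $(\chi^i\psi)a=(\Sigma^{2i}\psi)a'$. So we can apply \ref{fact}(2) to
\[
C\otimes Q\xrightarrow{\ (a,\,-a')\ }D\oplus\Sigma^{2i}D\xrightarrow{\ (\chi^i\psi,\ \Sigma^{2i}\psi)\ }\Sigma^{2i}k.
\]
We obtain $C'\in\mathcal D$ and morphisms $\varphi'\colon C'\to k$, $q\colon D\to C'$ and $p\colon D\to\Sigma^{2i}C'$ with
\[
\varphi'q=\psi\qquad\text{and}\qquad pa=(\Sigma^{2i}q)a'.
\]
Put $\gamma=qa(1\otimes\eta)$. Then $\varphi'\gamma=(\varphi\otimes\varepsilon)(1\otimes\eta)=\varphi$.

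Now let $f\colon N\to C$ with $JN=0$. The complex $N\otimes Q$ has zero differential, so $y\mapsto y\otimes T_i$ is a chain map $\Sigma^{2i}N\to N\otimes Q$. Compose it with $f\otimes Q$, which is defined because $-\otimes Q$ preserves quasi-isomorphisms. This gives $v\colon\Sigma^{2i}N\to C\otimes Q$. Since $\theta^iT_i=T_0$, we have $(1\otimes\theta^i)v=\Sigma^{2i}((1\otimes\eta)f)$. Therefore
\[
\Sigma^{2i}(\gamma f)=(\Sigma^{2i}q)a'v=pav.
\]
But $av\colon\Sigma^{2i}N\to D$ is zero, because $D$ has no homology in degrees $\geqslant2i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
If $R$ is artinian, then it is coherent and $\Flat R=\Proj R$, so \cite{Jo} gives compact generation.

Conversely, suppose that $\sK(\Flat R)$ is compactly generated. By Corollary \ref{cor:aleph}(2), $R$ is perfect. Hence $\Flat R=\Proj R$, and $R$ is a finite product of local rings with T-nilpotent maximal ideals. The homotopy category decomposes accordingly, so we may assume that $(R,\m,k)$ is local.

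If $\m/\m^2$ has finite dimension, then $\m$ is finitely generated, by Nakayama's lemma for T-nilpotent ideals. So $\m$ is nilpotent and $R$ is artinian.

Suppose that $\m/\m^2$ has infinite dimension. Starting from the canonical map $C(0)=R\to k$, Lemma \ref{lem:key} gives a sequence
\[
R=C(0)\xrightarrow{\ \gamma_0\ }C(1)\xrightarrow{\ \gamma_1\ }C(2)\longrightarrow\cdots
\]
with compatible morphisms to $k$. It also gives finitely generated ideals $J_j\subseteq\m$ such that $\gamma_j$ kills every morphism from an $R/J_j$-module.

We have $J_0J_1\cdots J_n=0$ for some $n$. Otherwise K\"onig's lemma, applied to finite generating sets, would give elements $g_j\in J_j$ with $g_0\cdots g_n\neq0$ for all $n$, contrary to T-nilpotence.

Put $\mathfrak a_j=J_j\cdots J_n$ and $\mathfrak a_{n+1}=R$. We show by induction that $R\to C(j)$ factors through $R/\mathfrak a_j$. This is clear for $j=0$, since $\mathfrak a_0=0$. The module $\mathfrak a_{j+1}/\mathfrak a_j$ is killed by $J_j$, so the composite
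\[
\mathfrak a_{j+1}/\mathfrak a_j\longrightarrow R/\mathfrak a_j\longrightarrow C(j)\longrightarrow C(j+1)
\]
is zero. Hence $R/\mathfrak a_j\to C(j+1)$ factors through $R/\mathfrak a_{j+1}$, completing the induction.

Thus $R\to C(n+1)$ is zero. But its composite with $C(n+1)\to k$ is the canonical map $R\to k$, a contradiction.
\end{proof}

\begin{rmk}
Without commutativity, not even coherence is necessary. Over a field, take the algebra with radical square zero of the quiver $\bullet\Rightarrow\bullet\to\bullet\Rightarrow\bullet$, where each double arrow stands for infinitely many arrows. It is semiprimary of finite global dimension, so $\sK(\Flat R)=\sK(\Proj R)\simeq\mathsf D(R)$ is compactly generated. Neither annihilator of the middle arrow is finitely generated, so $R$ is coherent on neither side.
\end{rmk}

\section{Summary}\label{sec:summary}

\noindent
We collect the classes for which the preceding sections decide, or simplify, the question of compact generation. The ring is arbitrary except in (5).

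\begin{enumerate}
\item Let $\mathbb A$ be a class of countably generated modules which is closed under finite direct sums and under quotients by finitely generated submodules. Then $\sK(\Add\mathbb A)$ is compactly generated by the shifts of the two-term complexes $A\to A/N$ of Corollary \ref{cor:res}. Indeed, $N$ lies in a finite subsum of a coproduct having $A$ as a summand, so $A/N\in\Add\mathbb A$.

For example, $\mathbb A$ can be the class of all countably generated modules, of all countably presented modules, or of all countable abelian $p$-groups. In the first two cases (b) fails unless $R$ is left pure semisimple, as the telescope presentation of the module $B$ in the proof of \ref{cor:aleph}(1) shows.

\emph{References:} \ref{thm:countable} and \ref{cor:res}.\smallskip

\item Let $\mathbb A$ consist of the countably generated members of a class closed under submodules and products, for instance the countable torsion-free abelian groups. Then $\sK(\Add\mathbb A)$ is compactly generated. Here $A/N$ is resolved by its largest quotient in the given class.

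\emph{Reference:} \ref{cor:res}.\smallskip

\item For uncountable $\kappa$, the class $\X=\Add\{\kappa\text{-presented modules}\}$ gives a compactly generated category exactly when $R$ is left pure semisimple. The same holds with $\kappa$-generated modules.

\emph{Reference:} \ref{cor:aleph}(1).\smallskip

\item If $M$ is $\Sigma$-pure injective, then $\sK(\Add M)$ is compactly generated exactly when $\Hom_R(N,-)$ is resolvable for all finitely presented $N$. This uses that pure exact complexes of pure injective modules split \cite[sec.\,5]{St2}.

\emph{References:} \ref{thm:main} and \ref{howto}.\smallskip

\item For commutative $R$, the category $\sK(\Flat R)$ is compactly generated exactly when $R$ is artinian.

\emph{Reference:} \ref{thm:flat}.
\end{enumerate}

\medskip\noindent
Condition (B) is still a statement about all $\X$-complexes. It is automatic for direct sums of countably generated modules and for pure injective modules, and Example \ref{exa:Z} shows that it cannot be dropped in general. We have not been able to replace it by a condition on $M$ alone.

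\begin{qst}
Let $\X=\Add M$ satisfy (A). Is (B) equivalent to the existence of a suitable filtration of $M$, or of the functor $\Hom_R(M,-)$?
\end{qst}

\end{document}
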